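\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\kt}{\widetilde{\kappa}}
\newcommand{\ktr}{\widetilde{\kappa}_{\text{tr}}}
\newcommand{\ko}{\widetilde{\kappa}_{\text{o}+}}
\newcommand{\ke}{\widetilde{\kappa}_{\text{e}-}}

\begin{document}
\title{NEUTRINO AND NUCLEAR-SPIN BOUNDS ON\\ LORENTZ VIOLATION IN THE PHOTON SECTOR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
New bounds are derived on the nonbirefringent parameters of modified Maxwell theory with standard fermions. If photons are slower than the limiting fermion velocity, neutrinos emit vacuum Cherenkov radiation. The emission amplitude contains an unknown flavor-independent term, but its differences between flavors are calculable. Together with standard oscillations, these differences force a minimum energy loss. The event KM3-230213A, taken to be a neutrino from pion or muon decay, then gives $\ktr<4\times10^{-21}$ for the lower limit of $72$~PeV on its energy and a path of only $1$~Mpc. The bound is $9\times10^{-22}$ for a path of $100$~Mpc, and it is $1.2\times10^{-22}$ already for $1$~Mpc if the Lorentz violation resides in the hypercharge field. The best cosmic-ray bound is $3\times10^{-20}$. In addition, published $^{21}$Ne data and the orbital motion of the Earth bound the three parity-odd parameters by $(2$--$5)\times10^{-24}$, more than five orders of magnitude below the cosmic-ray bounds.
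\end{abstract}

\section{Introduction}

A basic test of relativity can be phrased as a question: \emph{how closely does the speed of light agree with the limiting speed of matter?}

In modified Maxwell theory, the answer is expressed through nine nonbirefringent parameters. From the survival of ultrahigh-energy cosmic rays (UHECRs), Klinkhamer and Risse obtained~\cite{K2008,KR2008}
\begin{equation}\label{old}
|(\ko)^{jk}|<2\times10^{-18},\qquad |(\ke)^{jk}|<4\times10^{-18},\qquad \ktr<1.4\times10^{-19}.
\end{equation}
The isotropic bound was sharpened in Ref.~\cite{KS2008} and later, by means of air showers~\cite{DNR2021,DNR2023}, to
\begin{equation}\label{best}
-6\times10^{-21}<\ktr<3\times10^{-20}\qquad(98\%\ \text{CL}).
\end{equation}
Four components of $\ke$ are now bounded near $10^{-28}$ in the laboratory~\cite{FR2017}. For $\ko$, we know of no published bound better than \eqref{old}.

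A charged primary radiates only above a threshold set by its mass, and the mass of a UHECR is uncertain. A neutrino has practically no threshold, so that the issue becomes the radiation \emph{rate}. We first derive a lower limit on this rate. We then turn it into a bound on $\ktr$, and bound $\ko$ by a separate laboratory argument. Last, we discuss the implications and what remains open.

\section{Phenomenology}
\subsection{Model}\label{sec:model}

With $\hbar=c=1$ and metric signature $(+,-,-,-)$, the photon Lagrange density is~\cite{CK1998,KM2002,K2008}
\begin{subequations}
\begin{align}
\mathcal L&=-\tfrac14F_{\mu\nu}F^{\mu\nu}-\tfrac14\kappa^{\mu\nu\rho\sigma}F_{\mu\nu}F_{\rho\sigma},\\
\kappa^{\mu\nu\rho\sigma}&=\tfrac12\big(\eta^{\mu\rho}\kt^{\nu\sigma}-\eta^{\mu\sigma}\kt^{\nu\rho}+\eta^{\nu\sigma}\kt^{\mu\rho}-\eta^{\nu\rho}\kt^{\mu\sigma}\big).
\end{align}
\end{subequations}
In Sun-centered equatorial coordinates, the constant symmetric traceless tensor $\kt^{\mu\nu}$ has components
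\begin{equation}\label{param}
\kt^{00}=\tfrac32\ktr,\qquad \kt^{0j}=o^j,\qquad \kt^{jk}=\tfrac12\ktr\,\delta^{jk}-(\ke)^{jk},
\end{equation}
where $\mathbf o\equiv-\big((\ko)^{23},(\ko)^{31},(\ko)^{12}\big)$. To first order, photons obey $(\eta^{\mu\nu}+\kt^{\mu\nu})k_\mu k_\nu=0$, that is,
\begin{equation}\label{disp}
\omega^2=(1-\delta)\,|\mathbf k|^2,\qquad
\delta\equiv2\ktr-2\,\mathbf o\cdot\widehat{\mathbf k}-(\ke)^{jl}\,\widehat k^j\widehat k^l .
\end{equation}
For $\delta>0$, a real photon has spacelike momentum, with $Q^2\equiv-k^2=\delta\,|\mathbf k|^2$.

As in the work leading to \eqref{old} and \eqref{best}, all fermions are taken to propagate in the standard way. For neutrinos, this includes standard vacuum oscillations; the role of that assumption is examined in Sec.~\ref{sec:ktr}. We need only two properties of the mixing matrix and the masses, which hold throughout the three-$\sigma$ ranges of Ref.~\cite{NuFit}:
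\begin{equation}\label{mix}
|U_{\ell i}|^2\le0.71,\qquad |m_i^2-m_j^2|\ge\Delta m^2\equiv6.9\times10^{-23}\ \text{GeV}^2\quad(i\ne j).
\end{equation}
Neutrinos and electrons have the same limiting speed here, so $\nu\to\nu e^+e^-$ is forbidden. The known bounds from that process~\cite{CG2011,KM3LV} therefore do not constrain the model.

\subsection{Neutrino--photon vertex}\label{sec:vertex}

For $Q\ll M_W$, the interaction that distinguishes the flavors $\ell=e,\mu,\tau$ is the charged-current term. After a Fierz transformation, its relevant part reads
\begin{equation}
\mathcal L_{\text{CC}}=-\sqrt2\,G_F\sum_\ell(\overline\nu_\ell\gamma^\mu P_L\nu_\ell)\;\overline\ell\gamma_\mu(1-\gamma_5)\ell .
\end{equation}
Close the charged-lepton line and attach a photon. The axial current does not contribute. Since the leptons are standard, the vector current gives the usual vacuum-polarization tensor. The amplitude for $\nu_\ell(p)\to\nu_\ell(p')\,\gamma(k)$ is thus, up to a common sign,
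\begin{subequations}\label{amp}
\begin{align}
\mathcal M_\ell&=\frac{\sqrt2\,e\,G_F}{12\pi^2}\,Q^2 I_\ell(Q^2)\;\overline u(p')\gamma^\mu P_Lu(p)\,\epsilon^*_\mu+\mathcal M_0,\\
I_\ell(Q^2)&=6\int_0^1\dd z\;z(1-z)\,\ln\frac{M_W^2}{m_\ell^2+z(1-z)Q^2}\,.
\end{align}
\end{subequations}
The term $\mathcal M_0$ is the same for all flavors. It collects the neutral-current loops of leptons and hadrons, and the contributions from the electroweak scale. The differences $\mathcal M_\ell-\mathcal M_{\ell'}$ are finite, with neglected relative corrections of order $\alpha$ and $m_\tau^2/M_W^2$. For $Q\to0$, they reproduce the known differences of neutrino charge radii~\cite{Sehgal,BCPV}.

The photon parameters do not determine $\mathcal M_0$. To see this, give the hypercharge and $SU(2)$ fields tensors $\kappa_B$ and $\kappa_W$, with
\begin{equation}
\kappa=c_w^2\,\kappa_B+s_w^2\,\kappa_W,\qquad \kappa_W-\kappa_B=\zeta\,\kappa ,
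\end{equation}
where $s_w$ and $c_w$ are the sine and cosine of the weak mixing angle. The Lagrange density then contains $-\frac12s_wc_w\zeta\,\kappa^{\mu\nu\rho\sigma}F_{\mu\nu}Z_{\rho\sigma}$. A partial integration and the photon field equation turn this into $-s_wc_w\zeta\,Z_\sigma\partial_\rho F^{\rho\sigma}$. The $Z$ couples to neutrinos with strength $e/(2s_wc_w)$, so its exchange gives them an effective charge of magnitude $e|\zeta| Q^2/(2M_Z^2)$. This is equivalent to a common shift of the $I_\ell$ of magnitude
\begin{equation}\label{tree}
\frac{6\pi^2\,|\zeta|}{\sqrt2\,G_FM_Z^2}\approx432\,|\zeta| .
\end{equation}
For $\zeta$ of order unity, this tree-level term dominates. For small $\zeta$, however, $\mathcal M_0$ may cancel the amplitude of a given flavor. Our main argument therefore leaves $\mathcal M_0$ unspecified.

\subsection{Vacuum Cherenkov radiation by neutrinos}\label{sec:rate}

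Neutrino Cherenkov radiation through the charge radius was proposed as a test of Lorentz invariance by Jacobson, Liberati, and Mattingly, who gave rough estimates of the rate~\cite{JLM,Mattingly}. Cohen and Glashow~\cite{CG2011} noted it as a subdominant loss for superluminal neutrinos. Kepuladze~\cite{Kepuladze} has recently studied the crossed process $\gamma\to\nu\overline\nu$ for fast photons, and found no gain over existing bounds. What a bound requires, and what we now derive, is a lower limit on the loss that survives cancellations.

Consider a left-handed fermion of energy $E$, negligible mass, and effective charge $q$, and put $x=\omega/E$. The condition $(p-k)^2=0$ gives $\theta^2=\delta(1-x)$ for the angle between $\mathbf p$ and $\mathbf k$. Moreover, $2p\cdot p'=Q^2=\delta x^2E^2$. As the angle is tiny, $\delta$ may be evaluated along the flight direction. Summing over the two transverse polarizations, we find
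\begin{equation}
\sum|\mathcal M|^2=4q^2\big(E^2\theta^2+p\cdot p'\big)=2q^2\,\delta E^2\,(2-2x+x^2).
\end{equation}
The phase-space factor is $\dd x/(16\pi E)$, so that
\begin{equation}\label{rate}
\frac{\dd\Gamma}{\dd x}=\frac{q^2\,\delta\,E}{8\pi}\,(2-2x+x^2),\qquad 0<x<1 .
\end{equation}
As a check, $q=e$ gives the radiated power $(7/24)\,\alpha\,\delta\,E^2$ of Refs.~\cite{K2008,KS2008}.

Let $\Phi$ stand for $x$, the azimuth, and the polarization. Let $A_\ell(E,\Phi)$ be the amplitude \eqref{amp}, normalized so that the emission rate and the fractional energy-loss rate are
\begin{equation}
\Gamma_\ell=\int\dd\Phi\,|A_\ell|^2,\qquad D_\ell=\int\dd\Phi\;x\,|A_\ell|^2 .
\end{equation}
Define $\Gamma_{\ell\ell'}$ and $D_{\ell\ell'}$ in the same way from $A_\ell-A_{\ell'}$, in which $\mathcal M_0$ cancels. By \eqref{amp} and \eqref{rate},
\begin{equation}\label{Dll}
D_{\ell\ell'}=C\,\delta\,E\int_0^1\dd x\;x\,(2-2x+x^2)\,\big[Q^2(I_\ell-I_{\ell'})\big]^2,
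\end{equation}
with $C\equiv\alpha G_F^2/(144\pi^4)=7.08\times10^{-17}\ \text{GeV}^{-4}$. The expression for $\Gamma_{\ell\ell'}$ lacks the first factor $x$. The identity
\begin{equation}\label{mono}
Q^2\ln\frac{m_{\ell'}^2+z(1-z)Q^2}{m_\ell^2+z(1-z)Q^2}=\int_{m_\ell^2}^{m_{\ell'}^2}\frac{Q^2\,\dd m^2}{m^2+z(1-z)Q^2}
\end{equation}
shows that $Q^2|I_\ell-I_{\ell'}|$ increases with $Q^2$. Hence $D_{\ell\ell'}$ increases with both $E$ and $\delta$.

Fix reference values $E_0$ and $\delta_0$ with $Q_0\equiv\sqrt{\delta_0}\,E_0\le12$~MeV. For $Q\le Q_0$, the inequality $z(1-z)\le1/4$ gives
\begin{equation}
I_e-I_\mu\ge\ln\frac{m_\mu^2}{m_e^2+Q_0^2/4}>5.64,\qquad
I_\mu-I_\tau\ge\ln\frac{m_\tau^2}{m_\mu^2+Q_0^2/4}>5.64 .
\end{equation}
Now $\sqrt{D_\ell}$ is a norm of $A_\ell$, and $\int_0^1x^5(2-2x+x^2)\,\dd x=29/168$. For all $E\ge E_0$, $\delta\ge\delta_0$, and $\ell\ne\ell'$, the triangle inequality therefore gives
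\begin{subequations}
\begin{gather}
\sqrt{D_\ell}+\sqrt{D_{\ell'}}\;\ge\;\sqrt{D_{\ell\ell'}}\;\ge\;\sqrt{D_*}\,,\label{triangle}\\
D_*\equiv\tfrac{29}{168}\,(5.64)^2\,C\,\delta_0^3E_0^5=3.89\times10^{-16}\ \text{GeV}^{-4}\;\delta_0^3E_0^5 .\label{Dstar}
\end{gather}
\end{subequations}
In other words, at most one flavor can avoid radiating.

No mass eigenstate can avoid it. Let $D=\text{diag}(D_e,D_\mu,D_\tau)$, let $P$ project on the flavor with the smallest rate $D_{\min}$, and put $u=\min\{\sqrt{D_{\min}/D_*},\,1/2\}$. By \eqref{triangle}, we have the matrix inequality
\begin{equation}\label{Dhat}
D\;\ge\;\widehat D\equiv D_*\big[u^2P+(1-u)^2(1-P)\big].
\end{equation}
In the mass basis, $\widehat D_{ii}/D_*=p_iu^2+(1-p_i)(1-u)^2$, where $p_i\equiv P_{ii}\le0.71$. This expression does not increase with $p_i$, and for $p_i=0.71$ its minimum over $u$ is $0.71\times0.29$. Consequently,
\begin{equation}\label{floor}
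D_{ii}\;\ge\;\widehat D_{ii}\;\ge\;0.205\,D_*\qquad(i=1,2,3),
\end{equation}
whatever the value of $\mathcal M_0$.

\section{Bounds}
\subsection{Cherenkov survival condition}\label{sec:survival}

A detected neutrino could have started at a higher energy and radiated several times. Frequent emission can also inhibit oscillations. To include both effects, we make two assumptions in addition to those of Sec.~\ref{sec:model}.
\begin{itemize}
\item The initial energy is at most $m_\mu/\sqrt\delta$. This holds for neutrinos from pion and muon decay, including cosmogenic ones. A charged parent of mass $m$ radiates down to its Cherenkov threshold $m/\sqrt\delta$ long before it decays~\cite{K2008}, and $(1-m_\mu^2/m_\pi^2)\,m_\pi<m_\mu$.
\item The unknown term $\mathcal M_0$ does not make the radiation predominantly soft: $D_\ell/\Gamma_\ell\ge1/5$. This mean energy fraction is $0.82$ for a constant charge radius, and is still $7/16$ for a point charge.
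\end{itemize}
Let $\mathcal P$ be the probability that the neutrino has $E\ge E_0$ after a distance $L$. We show that, for every $\delta\ge\delta_0$ and every initial flavor state,
\begin{equation}\label{survival}
\mathcal P\;\le\;1.001\;\frac{m_\mu}{Q_0}\;\exp\big(-0.15\,D_*L\big),
\end{equation}
provided that, with $E_{\max}\equiv m_\mu/\sqrt{\delta_0}$,
\begin{subequations}\label{conditions}
\begin{align}
\eta_{\max}&\equiv\sqrt{8/3}\;D_*E_{\max}/\Delta m^2\le10^{-4},\\
R&\equiv\tfrac83\,\big(1.41\times10^{-21}\ \text{GeV}^2\big)\,D_*E_{\max}/(\Delta m^2)^2\le10^{-3}.
\end{align}
\end{subequations}

The photon formation time, of order $E/Q^2$, is short compared with the oscillation and emission times. We may therefore use the usual kinetic equation for the flavor density matrix $\rho(E,t)$~\cite{SR1993}. Cosmic expansion, which would raise the energy along the path, is neglected. For a Hermitian matrix function $W(E)$, the average $\langle W\rangle=\int\dd E\,\text{tr}(\rho W)$ obeys $\dd\langle W\rangle/\dd t=\langle\mathcal KW\rangle$, where
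\begin{equation}\label{generator}
\mathcal KW(E)=\ii[H,W(E)]-\tfrac12\{G,W(E)\}+\int\dd\Phi\;A^\dagger\,W\big((1-x)E\big)\,A .
\end{equation}
Here $A=\text{diag}(A_\ell)$ and $G=\text{diag}(\Gamma_\ell)$ in the flavor basis, while $H=\text{diag}(m_i^2)/2E$ in the mass basis. The derivation has three steps.

First, we construct a suitable $W$ by adding a small off-diagonal correction to the energy, a device borrowed from the theory of hypocoercivity~\cite{Villani}. Set $W=0$ for $E<E_0$, and $W=E\,[1+X(E)]$ for $E\ge E_0$, where in the mass basis
\begin{equation}
X_{ii}=0,\qquad X_{ij}=-0.874\;\frac{\ii\,\widehat D_{ij}}{H_{ii}-H_{jj}}\quad(i\ne j).
\end{equation}
Then $\ii[H,X]$ equals the off-diagonal part of $0.874\,\widehat D$, and \eqref{Dhat} and \eqref{floor} give
\begin{equation}\label{step1}
\ii[H,X]-0.874\,D\;\le\;-0.874\times0.205\,D_*\;\le\;-0.179\,D_* .
\end{equation}
Since $\sum_{i\ne j}|\widehat D_{ij}|^2\le D_*^2\sum_{i\ne j}p_ip_j\le\frac23D_*^2$, we also have
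\begin{equation}
\|X(E)\|\le\eta(E)\equiv\sqrt{8/3}\;D_*E/\Delta m^2\le\eta_{\max}.
\end{equation}

Second, we bound $\Gamma_{\text d}\equiv\max\Gamma_{\ell\ell'}=\Gamma_{e\tau}$. By \eqref{mono}, $E\,\Gamma_{\text d}$ is an increasing function of the product $\delta\,E^2\le m_\mu^2$, so it suffices to take $Q=x\,m_\mu$. Dropping $m_e$, we get
\begin{equation}
I_e-I_\tau\le\ln\frac{m_\tau^2+m_\mu^2/4}{x^2m_\mu^2}+\frac53\le7.32-2\ln x\le\frac{7.32}{\sqrt x}\,.
\end{equation}
With $\int_0^1x^3(2-2x+x^2)\,\dd x=4/15$, it follows that
\begin{equation}\label{step2}
E\,\Gamma_{\text d}\le\tfrac4{15}(7.32)^2\,C\,m_\mu^6\le1.41\times10^{-21}\ \text{GeV}^2,\qquad \eta^2\,\Gamma_{\text d}\le R\,D_* .
\end{equation}

Third, we estimate $\mathcal KW$. It vanishes for $E<E_0$, because emission only lowers the energy. For $E\ge E_0$, insert $W((1-x)E)\le(1+\eta)(1-x)E$ in \eqref{generator} to obtain
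\begin{equation}
E^{-1}\mathcal KW\le\ii[H,X]-D+\eta\,G-\tfrac12\{G,X\}.
\end{equation}
Positivity of $(X+\frac1{20})\,G\,(X+\frac1{20})$ gives $-\frac12\{G,X\}\le G/40+10\,XGX$. The triangle inequality gives $\max\Gamma_\ell\le2\min\Gamma_\ell+2\Gamma_{\text d}$, and hence $XGX\le2\eta^2(G+\Gamma_{\text d})$. Finally, $G\le5D$ by assumption, and $5\,(1/40+\eta+20\eta^2)\le0.126$. Combining these with \eqref{step1} and \eqref{step2}, we arrive at
\begin{equation}
E^{-1}\mathcal KW\le\ii[H,X]-0.874\,D+20\,\eta^2\Gamma_{\text d}\le-(0.179-20R)\,D_*\le-0.159\,D_* .
\end{equation}
Thus $\mathcal KW\le-0.15\,D_*W$ at all accessible energies, and $\langle W\rangle$ decays at least as fast as $\exp(-0.15\,D_*t)$. Initially $\langle W\rangle\le(1+\eta_{\max})E_{\max}$, and on arrival $\langle W\rangle\ge(1-\eta_{\max})E_0\,\mathcal P$. This establishes \eqref{survival}.

\subsection{Bounds on the isotropic parameter $\ktr$}\label{sec:ktr}

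The event KM3-230213A~\cite{KM3} is a muon with a $90\%$ energy interval of $35$--$380$~PeV. For an $E^{-2}$ spectrum, the parent neutrino has a median energy of $220$~PeV and a $90\%$ interval starting at $72$~PeV. Its source is unidentified, but a Galactic origin is disfavored~\cite{KM3Gal}. Following Ref.~\cite{KM3LV}, we take $L\ge1$~Mpc.

Choose $\delta_0$ such that $D_*L=60$. By \eqref{floor}, this amounts to more than twelve energy-loss lengths, similar to the ten decay lengths used in Ref.~\cite{KM3LV}. With $1\ \text{Mpc}=1.564\times10^{38}\ \text{GeV}^{-1}$, Eq.~\eqref{Dstar} gives
\begin{equation}\label{delta0}
\delta_0=8.0\times10^{-21}\left(\frac{72\ \text{PeV}}{E_0}\right)^{5/3}\left(\frac{1\ \text{Mpc}}{L}\right)^{1/3}.
\end{equation}
For $72$~PeV and $1$~Mpc, one finds $Q_0=6.4$~MeV, $E_{\max}=1.18\times10^9$~GeV, $\eta_{\max}=1.1\times10^{-5}$, and $R=3.6\times10^{-4}$. Here $Q_0$ scales as $(E_0/L)^{1/6}$, while $\eta_{\max}$ and $R$ scale as $(E_0/L)^{5/6}$. Every entry of Table~\ref{tab} therefore satisfies \eqref{conditions}, $Q_0<12$~MeV, and $m_\mu/Q_0<60$.

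It follows from \eqref{survival} that $\mathcal P<1\%$ for all $\delta\ge\delta_0$, and we exclude these values. In the isotropic model $\delta=2\ktr$, so that
\begin{equation}\label{main}
\ktr<4\times10^{-21}\qquad(E_\nu\ge72\ \text{PeV},\ \ L\ge1\ \text{Mpc}).
\end{equation}
A very luminous source would hardly change this conclusion. Conditions \eqref{conditions} still hold if $\delta_0$ is raised by a factor $1.5$, and \eqref{survival} then gives $\mathcal P\lesssim10^{-12}$ for $\ktr\ge6\times10^{-21}$.

\begin{table}[t]
\caption{\label{tab}Upper bounds on $\ktr$ from \eqref{delta0}, for unspecified $\mathcal M_0$. The first two energies are the lower ends of the $90\%$ intervals of Ref.~\cite{KM3}. The first does not depend on the neutrino spectrum.}
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|ccc|}
\hline
$E_0$ & $L=1$ Mpc & $L=100$ Mpc & $L=1$ Gpc\\
\hline
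$35$ PeV (muon, lower limit) & $1.4\times10^{-20}$ & $2.9\times10^{-21}$ & $1.4\times10^{-21}$\\
$72$ PeV (neutrino, lower limit) & $4.0\times10^{-21}$ & $8.7\times10^{-22}$ & $4.0\times10^{-22}$\\
$220$ PeV (neutrino, median) & $6.3\times10^{-22}$ & $1.4\times10^{-22}$ & $6.3\times10^{-23}$\\
\hline
\end{tabular}
\end{center}
\end{table}

Bound \eqref{main} allows for the least favorable $\mathcal M_0$. Suppose instead that only the hypercharge field violates Lorentz invariance. Then $\zeta=-1/c_w^2$, and the shift \eqref{tree} is about $560$ for all flavors. We lower it to $450$ as a margin for loop corrections. For $\delta\ge2.4\times10^{-22}$, $E\ge72$~PeV, and $L\ge1$~Mpc,
\begin{equation}
D_\ell\,L\ge\tfrac{29}{168}\,(450)^2\,C\,\delta^3E^5L>10 .
\end{equation}
We may now take $X=0$, which gives $\mathcal KW\le-E\,D$ for \emph{any} $H$. Hence $\mathcal P<95\,\mathrm e^{-10}<1\%$, and
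\begin{equation}\label{hyper}
\ktr<1.2\times10^{-22}\qquad(\kappa_W=0,\ \ E_\nu\ge72\ \text{PeV},\ \ L\ge1\ \text{Mpc}).
\end{equation}

The assumption of standard oscillations deserves comment. It is part of the photon-sector-only model, but no symmetry protects it. Gauge loops can induce flavor-dependent changes in the neutrino speeds that are negligible compared with $\delta$, yet not compared with $\Delta m^2/E^2$. Such terms have been omitted from $H$. Bound \eqref{hyper} does not depend on this omission. Bound \eqref{main} depends on it only if some flavor has $D_\ell<0.15\,D_*$, since otherwise $X=0$ suffices. By \eqref{tree}, at any given energy this confines $\zeta$ to one of three intervals, each of length at most $2\sqrt{0.15}\times5.64/432\approx0.01$. These intervals lie near the universal value $\zeta=0$, and there the assumption is needed.

Earlier upper bounds on $\ktr$ compare as follows:
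\begin{itemize}
\item The air-shower bound \eqref{best} is improved by every entry of Table~\ref{tab}, by a factor of about $7$ in \eqref{main}, and by a factor $250$ in \eqref{hyper}. Unlike ours, it needs no assumption about a source distance.
\item Stecker~\cite{Stecker} estimated $5\times10^{-21}$ from $5$~PeV electrons inferred in a flare of the Crab Nebula. That number is proportional to the magnetic field assumed in the flaring region, and is a central estimate. Our corresponding central value, at the minimal distance, is $6\times10^{-22}$.
\item Values of $10^{-21}$ and below follow if the most energetic UHECRs are assumed to be protons~\cite{CG1997,GM2004}. This has not been established, and it was not assumed in \eqref{old} or \eqref{best}.
\end{itemize}

\subsection{Bounds on the nonisotropic parameters}\label{sec:noniso}

The condition $\delta<\delta_0$ also constrains the axially symmetric component $\ke=\ke^{ZZ}\,\text{diag}(-\frac12,-\frac12,1)$, to which sidereal measurements are blind at leading order. By \eqref{disp}, $\delta=\frac12(1-3\sin^2d)\,\ke^{ZZ}$ at declination $d$. The event has $d=-7.8^\circ$, with a $99\%$ error radius of $3^\circ$~\cite{KM3}. The angular factor thus exceeds $0.44$. With the other parameters zero and the assumptions of \eqref{main},
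\begin{equation}\label{ZZ}
\ke^{ZZ}<2\times10^{-20}.
\end{equation}

For the parity-odd parameters, laboratory data turn out to be much more powerful. Flambaum and Romalis~\cite{FR2017} calculated how an anisotropic Coulomb potential shifts the levels of the $^{21}$Ne nucleus. Define
\begin{equation}
(a_1,a_2,a_3,a_4)\equiv\big(2\ke^{23},\ 2\ke^{13},\ 2\ke^{12},\ \ke^{11}-\ke^{22}\big).
\end{equation}
From the comagnetometer experiment of Ref.~\cite{Smiciklas}, and for standard fermions and strong interactions, they obtained
\begin{equation}\label{Ne}
(a_1,a_2,a_3,a_4)=\big(-13\pm12,\ \ 7\pm9,\ \ -3.2\pm3.7,\ \ -3.7\pm4.5\big)\times10^{-29}.
\end{equation}
These numbers refer to the geocentric frame, and are averages of daily fits over three months. The orbital velocity $\boldsymbol\beta$ of the Earth makes them sensitive to $\ko$. This boost method is standard for resonators~\cite{KM2002}, and has recently been applied to existing spin-precession data in the fermion sector~\cite{Basson}. To our knowledge, it has not been applied to \eqref{Ne}. The dates of the run will not be needed.

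Let $\mathbf o$ be arbitrary, and let the six parity-even parameters vanish in the Sun-centered frame. The boost $x'^j=x^j-\beta^jt$ gives $\kt'^{jk}=-(\beta^jo^k+\beta^ko^j)$. By \eqref{param}, the geocentric $\ke$ is the traceless part of $\beta^jo^k+\beta^ko^j$. Writing $v_+\equiv v^1+\ii v^2$ for any vector $\mathbf v$, we have
\begin{equation}\label{boost}
a_4+\ii a_3=2\,\overline\beta_+\,o_+\,,\qquad
a_2+\ii a_1=2\big(\overline\beta_+\,o^3+\overline\beta{}^{\,3}\,o_+\big).
\end{equation}
The bar denotes the weighted average over days. Each left-hand side combines the two quadratures of one sidereal harmonic, which we take to share the same nonnegative daily weights. The weights are otherwise arbitrary, and may differ between the two harmonics.

The orbital speed exceeds $0.97\times10^{-4}$, and $\boldsymbol\beta$ turns by less than $102^\circ$ in $100$ days. Any such average therefore has length at least $0.97\times10^{-4}\cos51^\circ$. It lies in the ecliptic plane, whose inclination is less than $23.5^\circ$. Hence
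\begin{equation}
|\overline\beta_+|\ge0.97\times10^{-4}\cos51^\circ\cos23.5^\circ>5.5\times10^{-5},\qquad
|\overline\beta{}^{\,3}|\le0.44\,|\overline\beta_+| .
\end{equation}
Adding two standard deviations to the magnitude of each entry of \eqref{Ne} gives $|a_4+\ii a_3|<1.7\times10^{-28}$ and $|a_2+\ii a_1|<4.5\times10^{-28}$. The first relation in \eqref{boost} then yields $|o_+|<1.6\times10^{-24}$. The second yields $|o^3|<4.1\times10^{-24}+0.44\,|o_+|$. Rounding up, we obtain the two-$\sigma$ bounds
\begin{subequations}\label{odd}
\begin{align}
|(\ko)^{23}|,\ |(\ko)^{31}|&<2\times10^{-24},\\
|(\ko)^{12}|&<5\times10^{-24}.
\end{align}
\end{subequations}
These hold with all three parameters present together, and improve on \eqref{old} by factors of $10^6$ and $4\times10^5$. The neglected rotational velocity of the laboratory, $1.2\times10^{-6}$, is about $2\%$ of the smallest $|\overline\beta_+|$. The bounds scale inversely with the nuclear matrix element of Ref.~\cite{FR2017}, which rests on the measured quadrupole moment and a uniformly charged spheroid.

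\section{Theoretical implications}

Take the nine parameters of Ref.~\cite{K2008} one at a time, as was done there. Then \eqref{main} and \eqref{odd}, together with \eqref{Ne} and the lower limit in \eqref{best}, bound each of them in magnitude by $6\times10^{-21}$. The ten birefringent parameters are far more tightly constrained~\cite{KM2002}. The parity-odd parameters, which had remained at the $10^{-18}$ level, are no longer the least constrained. That place is taken by the isotropic one:
\begin{equation}
-6\times10^{-21}<\ktr<4\times10^{-21},
\end{equation}
where the lower limit is that of Ref.~\cite{DNR2021}.

In the classical spacetime-foam model of Refs.~\cite{BK2007,K2008}, defects of effective size $\widetilde b$ and separation $\widetilde l$ give $2\ktr=(\widetilde b/\widetilde l\,)^4$. The quartic term of the photon dispersion relation has relative size $\widetilde b^{\,2}|\mathbf k|^2$, which is negligible up to $E_{\max}$ if $\widetilde b\lesssim10^{-26}$~m. For such defects, and for standard neutrino propagation, \eqref{main} gives
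\begin{equation}
(\widetilde b/\widetilde l\,)^4<8\times10^{-21},
\end{equation}
compared with $1.5\times10^{-19}$ in Ref.~\cite{K2008}. The defects must then be separated by more than $10^5$ times their size.

\section{Outlook}

For the Cherenkov argument, an extragalactic neutrino acts like a charged primary of mass $Q_0\approx6$~MeV, four orders of magnitude lighter than an iron nucleus. This more than compensates for its lower energy.

Several limitations remain. The neutrino bounds rest on one event of unknown origin, and do not improve the limits on negative $\ktr$ or negative $\ke^{ZZ}$. We have not excluded cancellations among all nine parameters.

An identified source would fix $L$. An event at $1$~EeV from $1$~Gpc would, by \eqref{delta0}, reach $\ktr\approx5\times10^{-24}$. A full electroweak calculation of $\mathcal M_0$ would show whether oscillations are needed at all for $\zeta=0$. In the laboratory, a $^{21}$Ne run covering a whole year would separate $\ko$ from $\ke$ through the annual modulation in \eqref{boost}.

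\begin{thebibliography}{99}
\bibitem{K2008} F.R. Klinkhamer, \emph{UHECR bounds on Lorentz violation in the photon sector}, arXiv:0807.2147.
\bibitem{KR2008} F.R. Klinkhamer and M. Risse, \emph{Phys. Rev.} D \textbf{77}, 117901 (2008), arXiv:0806.4351.
\bibitem{KS2008} F.R. Klinkhamer and M. Schreck, \emph{Phys. Rev.} D \textbf{78}, 085026 (2008), arXiv:0809.3217.
\bibitem{DNR2021} F. Duenkel, M. Niechciol, and M. Risse, \emph{Phys. Rev.} D \textbf{104}, 015010 (2021).
\bibitem{DNR2023} F. Duenkel, M. Niechciol, and M. Risse, \emph{Phys. Rev.} D \textbf{107}, 083004 (2023), arXiv:2303.05849.
\bibitem{FR2017} V.V. Flambaum and M.V. Romalis, \emph{Phys. Rev. Lett.} \textbf{118}, 142501 (2017), arXiv:1610.08188.
\bibitem{CK1998} D. Colladay and V.A. Kosteleck\'y, \emph{Phys. Rev.} D \textbf{58}, 116002 (1998), arXiv:hep-ph/9809521.
\bibitem{KM2002} V.A. Kosteleck\'y and M. Mewes, \emph{Phys. Rev.} D \textbf{66}, 056005 (2002), arXiv:hep-ph/0205211.
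\bibitem{NuFit} I. Esteban \emph{et al.}, \emph{JHEP} \textbf{12}, 216 (2024), arXiv:2410.05380.
\bibitem{CG2011} A.G. Cohen and S.L. Glashow, \emph{Phys. Rev. Lett.} \textbf{107}, 181803 (2011), arXiv:1109.6562.
\bibitem{KM3LV} O. Adriani \emph{et al.} [KM3NeT Collaboration], arXiv:2502.12070.
\bibitem{Sehgal} L.M. Sehgal, \emph{Phys. Lett.} B \textbf{162}, 370 (1985).
\bibitem{BCPV} J. Bernab\'eu, L.G. Cabral-Rosetti, J. Papavassiliou, and J. Vidal, \emph{Phys. Rev.} D \textbf{62}, 113012 (2000).
\bibitem{JLM} T. Jacobson, S. Liberati, and D. Mattingly, \emph{Phys. Rev.} D \textbf{67}, 124011 (2003), arXiv:hep-ph/0209264.
\bibitem{Mattingly} D. Mattingly, \emph{Living Rev. Rel.} \textbf{8}, 5 (2005), Sec.~6.8.2, arXiv:gr-qc/0502097.
\bibitem{Kepuladze} Z. Kepuladze, arXiv:2607.10404.
\bibitem{SR1993} G. Sigl and G. Raffelt, \emph{Nucl. Phys.} B \textbf{406}, 423 (1993).
\bibitem{Villani} C. Villani, \emph{Hypocoercivity}, \emph{Mem. Amer. Math. Soc.} \textbf{202}, no.~950 (2009).
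\bibitem{KM3} S. Aiello \emph{et al.} [KM3NeT Collaboration], \emph{Nature} \textbf{638}, 376 (2025).
\bibitem{KM3Gal} O. Adriani \emph{et al.} [KM3NeT Collaboration], arXiv:2502.08387.
\bibitem{Stecker} F.W. Stecker, \emph{Astropart. Phys.} \textbf{56}, 16 (2014), arXiv:1306.6095.
\bibitem{CG1997} S.R. Coleman and S.L. Glashow, \emph{Phys. Lett.} B \textbf{405}, 249 (1997), arXiv:hep-ph/9703240.
\bibitem{GM2004} O. Gagnon and G.D. Moore, \emph{Phys. Rev.} D \textbf{70}, 065002 (2004), arXiv:hep-ph/0404196.
\bibitem{Smiciklas} M. Smiciklas \emph{et al.}, \emph{Phys. Rev. Lett.} \textbf{107}, 171604 (2011), arXiv:1106.0738.
\bibitem{Basson} M.J. Basson \emph{et al.}, arXiv:2510.10934; F.M. Lopez, Z. Zhang, B.R. Lott, and J.D. Tasson, arXiv:2601.05456.
\bibitem{BK2007} S. Bernadotte and F.R. Klinkhamer, \emph{Phys. Rev.} D \textbf{75}, 024028 (2007), arXiv:hep-ph/0610216.
\end{thebibliography}
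\end{document}
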